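\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={160mm,240mm}]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbf X}
\newcommand{\U}{\mathbf U}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\wt}{wt}

\title{A short proof of Ward's conjecture on Griesmer codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ward conjectured that if a Griesmer code over a field of order $p^f$ has minimum distance divisible by $p^e$, then all its weights are divisible by $p^{\max\{0,e-f+1\}}$. This was recently proved by G.~Zhang and by Deng and W.~Zhang. We give a short proof that uses only the Griesmer bound and unique factorization of polynomials.
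\end{abstract}

\section{Introduction}

Following Ward \cite{Ward1981}, we say that a linear code is \textit{$\Delta$-divisible} when $\Delta$ divides the Hamming weight $\wt(c)$ of each of its words $c$. Surveys of the subject can be found in \cite{Ward2001,Kurz}. Throughout, $q=p^f$ with $p$ prime, and an $[n,k,d]_q$ code is a linear code over $\F_q$ of length $n$, dimension $k\ge1$ and minimum distance $d$. By the bound of Griesmer \cite{Griesmer} and of Solomon and Stiffler \cite{SolomonStiffler}, every such code satisfies
\begin{equation}\label{eq:griesmer}
 n\ge g_q(k,d):=\sum_{i=0}^{k-1}\left\lceil\frac d{q^i}\right\rceil .
\end{equation}
The codes with $n=g_q(k,d)$ are the \textit{Griesmer codes}.

Write $\nu_p$ for the $p$-adic valuation, and $\nu_p(C)$ for the least valuation of a nonzero weight of $C$. Suppose that $C$ is a Griesmer code, and put $e=\nu_p(d)$. Over a prime field one has $\nu_p(C)=e$. This is due to Dodunekov and Manev \cite{DodunekovManev} for $p=2$ and to Ward \cite{Ward1998} for all $p$, with a second proof by Landjev \cite{Landjev}. For arbitrary $q$, Ward conjectured that $\nu_p(C)\ge e-f+1$ \cite[Conjecture 10]{Ward2001}, and he settled the cases $e=f$ and $q=4$ \cite[Proposition 13 and Theorem 14]{Ward2001}. Weaker general bounds were found by Deng, Huang and Xiang \cite{DHX}. Two proofs of the conjecture appeared in October 2026:
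\begin{itemize}
\item G.~Zhang \cite{Zhang} bounds the number of hyperplanes on which a function of small degree over $\F_p$ can vanish. This covers $e<2f$, and an induction with residual codes covers the remaining values of $e$.
\item Deng and W.~Zhang \cite{DengZhang} show that a code is $p^t$-divisible once enough of its shortened subcodes are. Their proof rests on Ward's divisibility criterion \cite{Ward1990}, Teichm\"uller lifts, digit sum estimates, and a logarithm and exponential over a $p$-adic field.
\end{itemize}
A proof has also been attributed to an unpublished 2006 preprint of X.~Liu, which we have not seen; see \cite[Section 1.2]{Zhang}.

The purpose of this paper is to give a simpler proof of the full statement.

\begin{theorem}\label{thm:ward}
Every $[n,k,d]_q$ Griesmer code $C$ satisfies
\[
 \nu_p(C)\ge\max\{0,e-f+1\},\qquad\text{where } e=\nu_p(d).
\]
\end{theorem}

Our argument is closest to that of \cite{DengZhang}. We use the same polynomial, and the same count of its linear factors, which goes back to Ward \cite[Proposition 13]{Ward2001}. The difference lies in what is proved by induction. In \cite{DengZhang} the induction hypothesis is the divisibility of the weights. At each step it has to be converted into a polynomial identity, and this conversion \cite[Proposition 3.4]{DengZhang} accounts for all the $p$-adic work. We take the polynomial identity itself as the induction hypothesis. When there are too few linear factors to count, the polynomial is the $p$-th power of the polynomial of a shorter Griesmer code. No conversion is then needed, and the proof stays in characteristic $p$.

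\section{Preliminaries}

\subsection{Point multiplicities and shortening}

Let $C$ be an $[n,k,d]_q$ Griesmer code, and let $G$ be a generator matrix of $C$ with columns $v_1,\ldots,v_n$. No $v_\ell$ is zero, for otherwise we could remove it and violate \eqref{eq:griesmer}. A \textit{point} is a one-dimensional space $P=\langle v\rangle$ of column vectors in $\F_q^k$, and its \textit{multiplicity} $\M(P)$ is the number of indices $\ell$ with $v_\ell\in P$. There are $1+q+\cdots+q^{k-1}$ points. For a nonzero row vector $x\in\F_q^k$, we have
\begin{equation}\label{eq:weight}
 \wt(xG)=\sum_{\langle v\rangle:\ xv\ne0}\M(\langle v\rangle),
\end{equation}
and this sum has $q^{k-1}$ terms.

Suppose that $k\ge2$. For a point $P=\langle v\rangle$, let $B_P$ be a $(k-1)\times k$ matrix whose rows are a basis of $\{x:xv=0\}$. The matrix $B_PG$ generates a subcode of $C$ of dimension $k-1$, and it has exactly $\M(P)$ zero columns. Deleting them gives a matrix $G_P$. The code $C_P$ generated by $G_P$ is the \textit{shortened code} at $P$. Its length is $n-\M(P)$, its dimension is $k-1$, and its minimum distance is at least $d$.

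\subsection{Endpoints of Griesmer codes}

Put $s=\lceil d/q^{k-1}\rceil$. As in \cite{Ward2001}, the points of multiplicity $s$ are called \textit{endpoints}. The following facts are standard; see \cite[Corollary 5]{Ward1998}, \cite[Lemma 11]{Ward2001} and \cite[Section 3]{DHX}. We include their short proofs.

\begin{lemma}\label{lem:endpoints}
Let $C$ be an $[n,k,d]_q$ Griesmer code.
\begin{enumerate}
\item Every point has multiplicity at most $s$. If $k\ge2$ and $P$ is an endpoint, then $C_P$ is an $[n-s,k-1,d]_q$ Griesmer code.
\item The number of endpoints is at least $\eta:=d-(s-1)q^{k-1}$, and $\eta>0$.
\item If $q^{k-1}\mid d$, then every point is an endpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $k=1$, the only point has multiplicity $n=d=s$. If $k\ge2$, let $d'\ge d$ be the minimum distance of $C_P$. By \eqref{eq:griesmer},
\[
 n-\M(P)\ge g_q(k-1,d')\ge g_q(k-1,d)=n-s.
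\]
Hence $\M(P)\le s$. If $\M(P)=s$, both inequalities are equalities, and $d'=d$ because $g_q(k-1,\cdot)$ is strictly increasing.

(2) If there are $N$ endpoints, then \eqref{eq:weight} and part (1) give $d\le(s-1)q^{k-1}+N$. The definition of $s$ gives $\eta>0$.

(3) Here the multiplicities add up to $n=s(1+q+\cdots+q^{k-1})$, and none exceeds $s$.
\end{proof}

\section{A polynomial identity for Griesmer codes}

Let $\X=(X_1,\ldots,X_k)$ be a row of indeterminates. To a $k\times n$ matrix $G$ over $\F_q$ with columns $v_1,\ldots,v_n$ we attach the polynomial
\[
 \Phi_G(\X)=\prod_{\ell=1}^n\bigl(1-(\X v_\ell)^{q-1}\bigr)\in\F_q[\X].
\]
A zero column contributes the factor $1$, and the factor of a nonzero column depends only on the point that it spans. Up to sign, the homogeneous component of degree $q-1$ is the polynomial of \cite[Proposition 13]{Ward2001}, and the higher components are those studied in \cite[Section 3]{DengZhang}. Similar products occur in earlier work on arcs, such as \cite{BallBlokhuis}.

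Let $\m$ be the ideal generated by the indeterminates. Thus $\Phi_G\equiv1\pmod{\m^h}$ says that the homogeneous components of $\Phi_G$ of degrees $1,\ldots,h-1$ are zero. All identities in this section are between formal polynomials, not merely between functions on $\F_q^k$.

\begin{proposition}\label{prop:identity}
Let $G$ be a generator matrix of an $[n,k,d]_q$ Griesmer code. If $t\ge0$ and $p^t\mid d$, then
\[
 \Phi_G\equiv1\pmod{\m^{p^t}}.
\]
\end{proposition}

\begin{proof}
We argue by induction on $n$, for all $k$, $d$ and $t$ at once. For $t=0$ the claim is only that $\Phi_G$ has constant term $1$, and this covers $n=1$. So let $t\ge1$.

\smallskip
\noindent\textit{Case 1: $p^t>q^{k-1}$.}
Then $pq^{k-1}\mid d$, so $s=d/q^{k-1}$ is a multiple of $p$. By Lemma \ref{lem:endpoints}(3), every point has multiplicity $s$. Let $G'$ be a matrix in which every point has multiplicity $s/p$. By \eqref{eq:weight}, it generates a $k$-dimensional code of minimum distance $d/p$. This code is Griesmer, since its length is
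\[
 \frac np=\frac sp\,(1+q+\cdots+q^{k-1})=g_q(k,d/p).
\]
By induction, $\Phi_{G'}-1\in\m^{p^{t-1}}$. As $\Phi_G=\Phi_{G'}^{\,p}$, we obtain $\Phi_G-1=(\Phi_{G'}-1)^p\in\m^{p^t}$.

\smallskip
\noindent\textit{Case 2: $p^t\le q^{k-1}$.}
Then $k\ge2$, and $\eta=d-(s-1)q^{k-1}$ is a positive multiple of $p^t$. By Lemma \ref{lem:endpoints}(2), there are at least $p^t$ endpoints. Let $F$ be the homogeneous component of $\Phi_G$ of degree $j$, where $1\le j<p^t$.

Take an endpoint $P=\langle v\rangle$ and new indeterminates $\U=(U_1,\ldots,U_{k-1})$. Directly from the definitions,
\[
 \Phi_G(\U B_P)=\Phi_{B_PG}(\U)=\Phi_{G_P}(\U).
\]
By Lemma \ref{lem:endpoints}(1) and induction, the right side has no terms of degree $j$. Hence $F(\U B_P)=0$ in $\F_q[\U]$. This means that $\X v$ divides $F$. Indeed, for a row vector $y$ with $yv=1$, the invertible change of variables $\X=\U B_P+Zy$ turns $\X v$ into $Z$, and turns $F$ into a polynomial that becomes zero on setting $Z=0$.

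Thus $F$ is divisible by at least $p^t$ pairwise nonproportional linear forms, and therefore by their product. Since $j<p^t$, we conclude that $F=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:ward}}

\begin{proof}[Proof of Theorem \ref{thm:ward}]
Let $G$ be a generator matrix of $C$, and let $xG$ be a nonzero codeword. Write $\wt(xG)=p^au$ with $a\ge0$ and $p\nmid u$. The element $(xv_\ell)^{q-1}$ equals $1$ for $\wt(xG)$ indices $\ell$, and $0$ for the others. So, for an indeterminate $T$,
\[
 \Phi_G(Tx)=(1-T^{q-1})^{p^au}=\bigl(1-T^{(q-1)p^a}\bigr)^u=1-uT^{(q-1)p^a}+\cdots,
\]
where $u\ne0$ in $\F_q$. On the other hand, $\Phi_G(Tx)\equiv1\pmod{T^{p^e}}$ by Proposition \ref{prop:identity}. Therefore
\[
 p^e\le(q-1)p^a<p^{a+f},
\]
and so $a\ge e-f+1$.
\end{proof}

With one further classical fact, the same argument gives a slightly stronger bound.

\begin{remark}
Let $bq^r$, with $1\le b\le q-1$, be the lowest nonzero term in the base-$q$ expansion of $d$. It is a multiple of $p^e$. Then every $[n,k,d]_q$ Griesmer code satisfies
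\begin{equation}\label{eq:refined}
 (q-1)\,p^{\nu_p(C)}\ge bq^r.
\end{equation}
As above, it suffices to show that $\Phi_G\equiv1\pmod{\m^{bq^r}}$. Fix $d$ and use induction on $k$.

If $k\le r+1$, every point has multiplicity $s$. Since $\prod_{\alpha\in\F_q^\times}(1-\alpha Z)=1-Z^{q-1}$, we have $\Phi_G=E(1)^s$, where $E(T)=\prod_{v\in\F_q^k}(T-\X v)$. By a theorem of Dickson \cite{Dickson}, $E(T)=T^{q^k}+\sum_{i=0}^{k-1}D_i(\X)T^{q^i}$ with $D_i$ homogeneous of degree $q^k-q^i$. Hence $E(1)-1\in\m^{(q-1)q^{k-1}}$. As $q^{r-k+1}\mid s$, it follows that $\Phi_G-1\in\m^{(q-1)q^r}\subseteq\m^{bq^r}$.

If $k\ge r+2$, then $\eta$ is positive and congruent to $bq^r$ modulo $q^{r+1}$. So there are at least $bq^r$ endpoints, and the argument of Case 2 applies with $bq^r$ in place of $p^t$. This proves \eqref{eq:refined}.

For $r=k-2\ge1$, inequality \eqref{eq:refined} is the coding form of a result of Landjev and Vandendriessche on minihypers \cite[Theorem 3.1 and Corollary 3.4]{LV}. The values of $\nu_p(C)$ that actually occur are studied by G.~Zhang and Liang \cite{ZhangLiang}.
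\end{remark}

\begin{example}
Let $q=2^f$ and $m=2^h$ with $1\le h<f$. Denniston \cite{Denniston} constructed sets of $(m-1)q+m$ points in $\PG(2,q)$ that meet every line in $0$ or $m$ points. Such a set gives a three-dimensional Griesmer code with nonzero weights $(m-1)q$ and $(m-1)q+m$, so $\nu_2(C)=h$. Theorem \ref{thm:ward} yields $\nu_2(C)\ge1$, whereas \eqref{eq:refined} yields the sharp bound $\nu_2(C)\ge h$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BallBlokhuis}
S. Ball and A. Blokhuis, \textit{An easier proof of the maximal arcs conjecture}, Proc. Amer. Math. Soc. \textbf{126} (1998), 3377--3380.

\bibitem{DHX}
H. Deng, H. Huang and Q. Xiang, \textit{Divisibility of Griesmer codes}, J. Combin. Theory Ser. A \textbf{222} (2026), Paper No. 106181.

\bibitem{DengZhang}
H. Deng and W. Zhang, \textit{A proof of Ward's conjecture on Griesmer codes}, arXiv:2610.29275 (2026).

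\bibitem{Denniston}
R. H. F. Denniston, \textit{Some maximal arcs in finite projective planes}, J. Combin. Theory \textbf{6} (1969), 317--319.

\bibitem{Dickson}
L. E. Dickson, \textit{A fundamental system of invariants of the general modular linear group with a solution of the form problem}, Trans. Amer. Math. Soc. \textbf{12} (1911), 75--98.

\bibitem{DodunekovManev}
S. M. Dodunekov and N. L. Manev, \textit{Minimum possible block length of a linear binary code for some distances}, Problems Inform. Transmission \textbf{20} (1984), 8--14.

\bibitem{Griesmer}
J. H. Griesmer, \textit{A bound for error-correcting codes}, IBM J. Res. Develop. \textbf{4} (1960), 532--542.

\bibitem{Kurz}
S. Kurz, \textit{Divisible codes}, arXiv:2112.11763.

\bibitem{Landjev}
I. N. Landjev, \textit{The geometric approach to linear codes}, in: Finite Geometries, Dev. Math. 3, Kluwer, Dordrecht, 2001, 247--256.

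\bibitem{LV}
I. Landjev and P. Vandendriessche, \textit{A study of $(xv_t,xv_{t-1})$-minihypers in $\PG(t,q)$}, J. Combin. Theory Ser. A \textbf{119} (2012), 1123--1131.

\bibitem{SolomonStiffler}
G. Solomon and J. J. Stiffler, \textit{Algebraically punctured cyclic codes}, Information and Control \textbf{8} (1965), 170--179.

\bibitem{Ward1981}
H. N. Ward, \textit{Divisible codes}, Arch. Math. (Basel) \textbf{36} (1981), 485--494.

\bibitem{Ward1990}
H. N. Ward, \textit{Weight polarization and divisibility}, Discrete Math. \textbf{83} (1990), 315--326.

\bibitem{Ward1998}
H. N. Ward, \textit{Divisibility of codes meeting the Griesmer bound}, J. Combin. Theory Ser. A \textbf{83} (1998), 79--93.

\bibitem{Ward2001}
H. N. Ward, \textit{Divisible codes---a survey}, Serdica Math. J. \textbf{27} (2001), 263--278.

\bibitem{Zhang}
G. Zhang, \textit{A hyperplane bound and Ward's divisibility conjecture}, arXiv:2610.26200 (2026).

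\bibitem{ZhangLiang}
G. Zhang and S. Liang, \textit{Minihyper denominators and attainable divisibility defects of Griesmer and AntiGriesmer codes}, arXiv:2612.05575 (2026).

\end{thebibliography}
\end{document}
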